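\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\CNS}{\mathcal{C}(N{=}2,d)_{NS}}
\newcommand{\HMF}{\mathrm{HMF}^{\mathrm{gr}}_{\mathrm{bi}}}
\newcommand{\Pd}{\mathcal{P}_d^{\mathrm{gr}}}
\newcommand{\Hom}{\mathrm{Hom}}
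\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{center}
{\LARGE $N=2$ minimal models and matrix bifactorisations\\[.3em]
via the quantum binomial theorem}

\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the tensor equivalence between a) Neveu--Schwarz
representations of the $N=2$ minimal super vertex operator algebra of central
charge $3-6/d$ and b) graded permutation type matrix factorisations of
$x^d-y^d$ with consecutive index sets. The result is due to Davydov, Ros Camacho
and Runkel for odd $d$, and to Ros Camacho and Wasserman in general. Our proof
treats all $d\ge 3$ at once, by turning modules over the Borel part of quantum
$\mathfrak{sl}_2$ directly into matrix factorisations. No tensor product of
matrix factorisations has to be decomposed and no duality map between them has
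to be computed. Their fusion rules come out as a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the Landau--Ginzburg/conformal field theory
correspondence for defects of the potential $x^d$. We start with the physical
background and the history of the result. From Section~\ref{sec:cft} onwards no
physics is used.

\medskip

The supersymmetric Landau--Ginzburg model with potential $x^d$ is expected to
flow in the infrared to the $N=2$ minimal model of central charge $3-6/d$.
Defect lines can be followed along the flow, and they can be fused, so each of
the two theories supplies a tensor category. On the Landau--Ginzburg side this
is the category $\HMF$ of graded matrix bifactorisations of $x^d$. It contains
the full subcategory $\Pd$ of sums of the objects $\hat P_{m:l}$, which are
given by the divisors $\prod_{j=m}^{m+l}(x-e^{2\pi i j/d}y)$ of $x^d-y^d$. On
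the conformal side one has the category $\CNS$ of Neveu--Schwarz
representations, with simple objects $[l,r]$. We prove:

\medskip\noindent
{\bf Theorem \ref{thm:main}.}
{\em For every $d\ge3$, $\Pd$ is a tensor subcategory of $\HMF$, and there is a
tensor equivalence $G:\CNS\to\Pd$ with $G([l,l+2m])\simeq\hat P_{m:l}$.}

\medskip

Brunner and Roggenkamp \cite{BR} matched the fusion rules of the two sides.
Carqueville and Runkel \cite{CR} conjectured the equivalence and compared some
of the associators. It was proved for odd $d$ by Davydov, Ros Camacho and Runkel
\cite{DRR}, and for all $d$ by Ros Camacho and Wasserman \cite{RW}. Both proofs
build a Temperley--Lieb category inside $\Pd$. They need the decomposition of
tensor products in $\Pd$, explicit duality maps for matrix factorisations, a
$\bZ_d$-equivariant or central structure compatible with these maps, and the
description of the tensor ideals of the Temperley--Lieb category from \cite{GW}.

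\medskip

We use none of these four ingredients. Let $\eta=e^{2\pi i/d}$, and let $E$ and
$g$ be matrices with $gE=\eta Eg$, $E^d=0$ and $g^d=1$. The quantum binomial
theorem gives
\[
   (E+gy)^d=y^d ,
\]
so $x-E-gy$ is one half of a matrix factorisation of $x^d-y^d$. Fusing two such
factorisations amounts to substituting one matrix $E+gy$ for the variable $y$ in
the other. The result, $E\ot1+g\ot E+(g\ot g)\,y$, is the coproduct of a quantum
group. If $E$ is a Jordan block of size $l+1$, row and column operations produce
one of the $\hat P_{m:l}$. A block of size $d$ produces zero, which accounts for
the truncation of the fusion rules. The proof consists of making these
observations precise.

Several of the ideas have predecessors. From \cite{DRR} we keep the use of a
Temperley--Lieb category to map out of $\CNS$, and the degree count in
Lemma~\ref{lem:hom}. Lemma~\ref{lem:bimod} is a bimodule version of the fusion
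functors of Behr and Fredenhagen \cite{BF,Fr}. The case $l=1$ of
Lemma~\ref{lem:image} is, up to a change of basis, their example in
\cite[Sect.\,3]{BF}. The representation in Lemma~\ref{lem:spin} is the familiar
one on a spin chain \cite{PS}, and related uses of Taft algebras are listed in
Remark~\ref{rem:taft}. To our knowledge, what is new is the use of the coproduct
to obtain the tensor functor to matrix factorisations.

Section~\ref{sec:cft} recalls $\CNS$ and gives a criterion for embedding it in a
tensor category. Section~\ref{sec:mf} constructs the functor and checks the
criterion. Besides the definitions of the two categories, we quote only the
standard facts (S1), (S2), (T1), (T2) and \eqref{eq:omega} below.

\subsection*{Notation}

Throughout, $d\ge3$, $q=e^{\pi i/d}$ and $\eta=q^2$. Elements of $\bZ_{2d}$ are
represented by $0,\dots,2d-1$. Tensor categories are additive, $\bC$-linear and
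monoidal, with bilinear tensor product. Tensor functors are $\bC$-linear and
strong monoidal. We suppress the associators of vector spaces and of bimodules.
The quantum binomial theorem is used in the form
\begin{equation}\label{eq:binom}
   ba=\eta\,ab\quad\Longrightarrow\quad (a+b)^d=a^d+b^d .
\end{equation}

\section{Representation categories of the $N=2$ minimal models}\label{sec:cft}

\subsection{The Neveu--Schwarz sector}

Let $\cS$ be the category of integrable highest weight representations of affine
$\mathfrak{su}(2)$ at level $d-2$. It has the following standard properties, see
\cite{BK,Fi}.
\begin{itemize}
\item[(S1)] $\cS$ is a fusion category with simple objects $[0],\dots,[d-2]$,
and
\[
  [k]\ot[l]\simeq
  \bigoplus_{\nu=|k-l|\ \mathrm{step}\ 2}^{\min(k+l,\,2d-4-k-l)}[\nu] .
\]
\item[(S2)] The object $[1]$ is self-dual, of dimension $q+q^{-1}$ and
Frobenius--Schur indicator $-1$. Thus there are morphisms
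$n:\one\to[1]\ot[1]$ and $u:[1]\ot[1]\to\one$ which satisfy both zig-zag
identities and $u\circ n=-q-q^{-1}$.\footnote{This value can be read off from
the ribbon twists $\theta_l=q^{l(l+2)/2}$. For $d\ge4$ write the braiding of
$[1]$ with itself as $\alpha+\beta\,n\circ u$. Naturality with respect to $u$
forces $\alpha\beta=1$ and $u\circ n=-\alpha^2-\alpha^{-2}$, and on the summand
$[2]$ one finds $\alpha^2=\theta_2/\theta_1^2=q$. For $d=3$ the category is
pointed with $\theta_1=i$, so its associator on $[1]^{\ot3}$ is $-1$.}
\end{itemize}
The category $\Rep(\widehat{\mathfrak u(1)}_{2d})$ is the pointed braided fusion
category with group $\bZ_{2d}$ and quadratic form $r\mapsto e^{\pi i r^2/2d}$.
By \cite[Sect.\,3]{JS}, its associator can be taken to be
\begin{equation}\label{eq:omega}
  \omega(r,s,t)=(-1)^{r\,\epsilon(s,t)} ,\qquad
  \epsilon(s,t)=\begin{cases}0&\text{if } s+t<2d ,\\
                             1&\text{if } s+t\ge 2d .\end{cases}
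\end{equation}

As in \cite[Sect.\,2.1]{DRR} and \cite{RW}, we work with the coset description
of the minimal model. Put
\[
  \cE=\cS\boxtimes\overline{\Rep(\widehat{\mathfrak u(1)}_{2d})}
        \boxtimes\Rep(\widehat{\mathfrak u(1)}_4) ,
\]
where the bar reverses the braiding and leaves the associator unchanged. The
simple objects of $\cE$ are written $[l,r,s]$ with $r\in\bZ_{2d}$ and
$s\in\bZ_4$. The representations of the bosonic part of the $N=2$ minimal super
vertex operator algebra are the local modules over the commutative algebra
$A=[0,0,0]\oplus[d{-}2,d,2]$ in $\cE$. Among them, $\CNS$ is the full
subcategory of finite direct sums of the modules
\[
   [l,r]=A\ot[l,r,0] ,\qquad l+r\text{ even} .
\]

\begin{defin}
Let $\cA=\cA_0\oplus\cA_1$ be a $\bZ_2$-graded tensor category. Set
$\wt\cA=\bigoplus_{r\in\bZ_{2d}}\cA_{r\bmod 2}$, and write $(X,r)$ for the
object $X$ placed in the $r$-th summand. We make $\wt\cA$ a tensor category by
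$(X,r)\ot(Y,s)=(X\ot Y,r+s)$, with the associator of $\cA$ multiplied by
$\omega$.
\end{defin}

A tensor functor $F:\cA\to\cA'$ which preserves parity induces a tensor functor
$\wt F:\wt\cA\to\wt{\cA'}$. By (S1), $\cS$ is graded by the parity of $l$.

\begin{lem}\label{lem:NS}
There is a tensor equivalence $\wt\cS\to\CNS$ with $([l],r)\mapsto[l,r]$.
\end{lem}

\begin{proof}
By \eqref{eq:omega}, $\wt\cS$ is the full tensor subcategory of $\cE$ spanned by
the $[l,r,0]$ with $l+r$ even. Induction $A\ot-$ is a tensor functor from it to
$\CNS$, and is essentially surjective by definition. For $X,Y\in\wt\cS$ we have
$\Hom_A(A\ot X,A\ot Y)=\Hom_\cE(X,A\ot Y)=\Hom_\cE(X,Y)$, because the remaining
summand of $A\ot Y$ has third label $2$.
\end{proof}

\subsection{An embedding criterion}

Let $\TL$ be the additive and idempotent completion of the Temperley--Lieb
category with loop value $-q-q^{-1}$, and let $T$ be its generating object. It
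is graded by the parity of the number of strands. Its morphism spaces are finite
dimensional, so the Krull--Schmidt theorem holds in it. We use two of its
standard properties, see \cite{We} and \cite[Ch.\,XII]{Tu}.
\begin{itemize}
\item[(T1)] Let $X$ be an object of an idempotent complete tensor category.
Morphisms $n:\one\to X\ot X$ and $u:X\ot X\to\one$ satisfying the zig-zag
identities and $u\circ n=-q-q^{-1}$ determine a tensor functor out of $\TL$ with
$T\mapsto X$.
\item[(T2)] The Jones--Wenzl projectors define direct summands $T_l$ of
$T^{\ot l}$ for $0\le l\le d-1$, with $T_0=\one$ and $T_1=T$. One has
$\Hom(T_l,T_l)=\bC$ and $\Hom(T_k,T_l)=0$ for $k\ne l$, and
\[
   T\ot T_l\simeq T_{l-1}\oplus T_{l+1}\qquad(1\le l\le d-2) .
\]
\end{itemize}
By (S2) and (T1) there is a tensor functor $F:\TL\to\cS$ with $F(T)=[1]$.
Comparing (T2) with (S1) shows by induction that $F(T_l)\simeq[l]$ for
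$l\le d-2$, and that $F(T_{d-1})=0$.

Call a family of objects \emph{orthonormal} if each has a one-dimensional
endomorphism algebra and there are no non-zero morphisms between distinct
members.

\begin{prop}\label{prop:crit}
Let $\Phi:\wt\TL\to\cD$ be a tensor functor. Suppose that all
$\Phi(T_{d-1},r)$ are zero and that the $\Phi(T_l,r)$ with $l\le d-2$ form an
orthonormal family. Then there is a fully faithful tensor functor
$G:\CNS\to\cD$ with $G([l,r])\simeq\Phi(T_l,r)$.
\end{prop}

\begin{proof}
Call an object of $\wt\TL$ \emph{null} if both $\wt F$ and $\Phi$ send it to
zero. Null objects are closed under direct sums, direct summands, and tensoring
with any object on either side. Hence the morphisms factoring through a null
object form a tensor ideal. Let $\cQ$ be the quotient by this ideal. Both
functors descend to tensor functors
\[
   \wt\cS\ \longleftarrow\ \cQ\ \longrightarrow\ \cD .
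\]

By (T2) and induction on $k$, the object $T^{\ot k}$ is a direct sum of objects
$T_l$ with $l\le d-2$ and objects $T^{\ot j}\ot T_{d-1}$. Every pair
$(T^{\ot j}\ot T_{d-1},r)=(T^{\ot j},j)\ot(T_{d-1},r-j)$ is null. By
Krull--Schmidt, every object of $\cQ$ is therefore isomorphic to a direct sum of
objects $(T_l,r)$ with $l\le d-2$.

By (T2), the only morphisms among these objects are multiples of identities.
Both functors send them to orthonormal families, so both are fully faithful on
$\cQ$. The left one is also essentially surjective. Invert it and apply
Lemma~\ref{lem:NS}.
\end{proof}

\subsection{A functor from $\TL$ to vector spaces with a raising operator}

Let $\cH$ be the category of finite dimensional graded vector spaces
$V=\bigoplus_{h\in\bZ}V_h$ with an operator $E$ such that $E(V_h)\subset V_{h+2}$
and $E^d=0$. We call $h$ the \emph{weight}. Morphisms preserve weights and
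commute with $E$. Let $K$ act on $V_h$ by $q^h$, so that $KE=\eta EK$. On
$V\ot W$ the weights add and $E$ acts as
\begin{equation}\label{eq:coprod}
   E\ot1+K\ot E .
\end{equation}
The $d$-th power of this operator vanishes by \eqref{eq:binom}. Thus $\cH$ is an
idempotent complete tensor category, graded by the parity of the weights.

\begin{lem}\label{lem:spin}
There is a parity preserving tensor functor $R:\TL\to\cH$ such that, for
$0\le l\le d-1$, the space $R(T_l)$ has a basis $v,Ev,\dots,E^lv$ with $v$ of
weight $-l$.
\end{lem}

\begin{proof}
Let $U$ have basis $e_\pm$ of weights $\pm1$, with $Ee_-=e_+$. Define
$n:\bC\to U\ot U$ and $u:U\ot U\to\bC$ by
\[
  n(1)=e_+\ot e_--q\,e_-\ot e_+ ,\qquad
  u(e_-\ot e_+)=1 ,\qquad u(e_+\ot e_-)=-q^{-1} ,\qquad u(e_\pm\ot e_\pm)=0 .
\]
They commute with $E$, since $En(1)=(q-q)\,e_+\ot e_+=0$ and $u$ vanishes on
$E(e_-\ot e_-)=e_+\ot e_-+q^{-1}e_-\ot e_+$. Their coefficient matrices are
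mutually inverse, which gives the zig-zag identities, and $u\circ n=-q^{-1}-q$.
So (T1) provides $R$ with $R(T)=U$.

By (T2) and induction, $R(T_l)$ has the weights $-l,-l+2,\dots,l$, each with
multiplicity one. Being a summand of $U^{\ot l}$, it contains $v=e_-^{\ot l}$,
which spans the weight $-l$ subspace of $U^{\ot l}$. It remains to see that
$E^lv\ne0$. On $U^{\ot l}$ we have $E=E_1+\dots+E_l$ with
$E_i=K^{\ot(i-1)}\ot E\ot1^{\ot(l-i)}$. Here $E_i^2=0$, and $E_jE_i=\eta E_iE_j$
for $i<j$. Counting inversions of permutations gives
\[
   E^lv=\Big(\prod_{k=1}^l\frac{1-\eta^k}{1-\eta}\Big)\,E_1\cdots E_l\,v ,
\]
which is a non-zero multiple of $e_+^{\ot l}$ because $l<d$.
\end{proof}

\section{Matrix factorisations}\label{sec:mf}

\subsection{Graded bifactorisations of permutation type}

Give $x$ the degree $2/d$. We view $\bC[x]$-bimodules as $\bC[x,y]$-modules,
with $y$ standing for the right action, and tensor them over $\bC[x]$. A
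\emph{graded matrix bifactorisation} of $x^d$ is a pair $N=N_0\oplus N_1$ of free
$\bC$-graded bimodules, of any rank, with maps $\partial_1:N_1\to N_0$ and
$\partial_0:N_0\to N_1$ of degree $1$ whose two composites equal $x^d-y^d$. The
morphisms of $\HMF$ are the even bimodule maps of degree $0$ commuting with
$\partial$, modulo those of the form $\partial\psi+\psi\partial$ with $\psi$ odd
of degree $-1$. If $\partial_0$ or $\partial_1$ is invertible, its inverse is a
contracting homotopy and $N\simeq0$.

For $m\in\bZ_d$ and $0\le l\le d-1$, let $\hat P_{m:l}$ be the bifactorisation
with both components of rank one, with even and odd generators in degrees
$-\frac ld$ and $\frac{l+2}d-1$, and with
\[
   \partial_1=\prod_{j=m}^{m+l}(x-\eta^jy) ,\qquad
   \partial_0=\frac{x^d-y^d}{\partial_1} .
\]
We define $\Pd\subset\HMF$ as the full subcategory of objects isomorphic to
finite direct sums of the $\hat P_{m:l}$ with $l\le d-2$.

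The tensor structure on $\HMF$ is that of \cite[Thms.\,2.17, 2.18]{CR}. The
product $N\ot N'$ carries the differential $\partial\ot1+1\ot\partial$, with the
Koszul sign rule, and the associator is that of bimodules. The unit is
$I=\hat P_{0:0}$. Let $\pi:I\to\bC[x]$ be $f(x,y)\mapsto f(x,x)$ on $I_0$ and
zero on $I_1$. The unit isomorphisms are
\begin{equation}\label{eq:unit}
   \lambda_N=\pi\ot1_N:I\ot N\to N ,\qquad \rho_N=1_N\ot\pi:N\ot I\to N .
\end{equation}

\begin{lem}\label{lem:hom}
We have $\hat P_{m:d-1}\simeq0$. The $\hat P_{m:l}$ with $m\in\bZ_d$ and
$l\le d-2$ form an orthonormal family.
\end{lem}

\begin{proof}
For $l=d-1$ we have $\partial_0=1$. Now let $l,l'\le d-2$. A morphism
$\hat P_{m:l}\to\hat P_{m':l'}$ is represented by homogeneous polynomials $f_0$
and $f_1$, of polynomial degrees $(l'-l)/2$ and $(l-l')/2$, with
$f_0\partial_1=\partial_1'f_1$. If one of them is non-zero, so is the other.
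Then $l=l'$ and both are constants. As $\partial_1$ and $\partial'_1$ are monic
in $x$, we get $f_0=f_1$ and $\partial_1=\partial_1'$, hence $m=m'$. The
identity is not null-homotopic, since $\partial_0$ and $\partial_1$ both vanish
at $x=y=0$.
\end{proof}

\subsection{A tensor functor from bimodules to $\HMF$}

Let $\cB$ be the tensor category of graded $\bC[x]$-bimodules $B$ which are free
of finite rank as right modules and satisfy $x^db=bx^d$ for all $b\in B$. Its
morphisms are the bimodule maps of degree $0$. For $N\in\HMF$ and $B\in\cB$, the
bimodule $N\ot B$ is free and $(\partial\ot1)^2$ acts on it as $x^d-y^d$. Since
$-\ot B$ also preserves homotopies, it is an endofunctor of $\HMF$.

\begin{lem}\label{lem:bimod}
The functor $I\ot-:\cB\to\HMF$ is a tensor functor.
\end{lem}

\begin{proof}
It sends the unit $\bC[x]$ to $I$. Define
\[
   \mu_{B,B'}=\rho_{I\ot B}\ot1_{B'}:\
   (I\ot B)\ot(I\ot B')\longrightarrow I\ot B\ot B' .
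\]
This is an isomorphism in $\HMF$ because $\rho_{I\ot B}$ is one. By
\eqref{eq:unit} it just applies $\pi$ to the second factor $I$. It is therefore
natural in $B$ and $B'$. It is also associative: both composites
\[
   I\ot B\ot I\ot B'\ot I\ot B''\longrightarrow I\ot B\ot B'\ot B''
\]
apply $\pi$ to the second and third factors $I$. Finally,
$\mu_{B,\bC[x]}=\rho_{I\ot B}$ and
$\mu_{\bC[x],B}=\rho_I\ot1_B=\lambda_I\ot1_B=\lambda_{I\ot B}$, where we used
that $\rho_I=\lambda_I$ in any monoidal category.
\end{proof}

\subsection{A tensor functor from $\wt\cH$ to bimodules}

For $(V,r)\in\wt\cH$ let $B(V,r)$ be the right module $V[y]=V\ot_\bC\bC[y]$,
with $V_h$ placed in degree $h/d$. Let $x$ act on it from the left by
\begin{equation}\label{eq:L}
   L=E+q^rKy .
\end{equation}
This operator has degree $2/d$. All weights of $V$ have the parity of $r$, so
$(q^rK)^d=1$, and \eqref{eq:binom} gives $L^d=y^d$. Hence $B(V,r)\in\cB$.
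Morphisms of $\wt\cH$ extend $\bC[y]$-linearly to bimodule maps.

\begin{lem}\label{lem:taft}
The functor $B:\wt\cH\to\cB$ is a tensor functor.
\end{lem}

\begin{proof}
We have $B(\bC,0)=\bC[x]$. As a right module, $B(V,r)\ot B(W,s)$ is
$(V\ot W)[y]$. The left action of $x$ on it is found by substituting $E+q^sKy$
for $y$ in \eqref{eq:L}:
\[
   E\ot1+q^r\,K\ot E+q^{r+s}(K\ot K)\,y .
\]
By \eqref{eq:coprod}, this differs from the left action on $B(V\ot W,r+s)$ only
in the factor $q^r$ of the middle term. To remove that factor, put
$j(w)=(h+s)/2\in\bZ$ for $w\in W_h$ and define
\[
   J(v\ot w)=q^{-r\,j(w)}\,v\ot w .
\]
Then $J$ commutes with $E\ot1$ and $K\ot K$, and $J(K\ot E)=q^{-r}(K\ot E)J$. So
$J$ is a natural isomorphism of bimodules $B(V,r)\ot B(W,s)\to B(V\ot W,r+s)$.
It is the identity if either factor is the unit $(\bC,0)$.

For associativity take a third object $(W',t)$ and a homogeneous $w'\in W'$.
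Reducing $s+t$ modulo $2d$ gives $j(w\ot w')=j(w)+j(w')-d\,\epsilon(s,t)$. Hence
$J\circ(J\ot1)$ and $J\circ(1\ot J)$ multiply $v\ot w\ot w'$ by
\[
   q^{-r\,j(w)-(r+s)\,j(w')}\qquad\text{and}\qquad
   q^{-s\,j(w')-r\,(j(w)+j(w')-d\,\epsilon(s,t))} ,
\]
respectively. The ratio of these scalars is
$q^{d\,r\,\epsilon(s,t)}=\omega(r,s,t)$, which is the associator of $\wt\cH$.
\end{proof}

\subsection{The equivalence}

Lemmas \ref{lem:spin}, \ref{lem:taft} and \ref{lem:bimod} combine to give a
tensor functor
\[
   \Phi:\ \wt\TL\xrightarrow{\ \wt R\ }\wt\cH\xrightarrow{\ B\ }\cB
   \xrightarrow{\ I\ot-\ }\HMF .
\]

\begin{lem}\label{lem:image}
For $0\le l\le d-1$ and $m\in\bZ_d$ we have
$\Phi(T_l,l+2m)\simeq\hat P_{m:l}$.
\end{lem}

\begin{proof}
Let $v_i=E^iv$ be the basis from Lemma~\ref{lem:spin}, and put $v_{l+1}=0$. Both
components of $\Phi(T_l,l+2m)$ are free over $\bC[x,y]$ on $v_0,\dots,v_l$, and
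$\partial_1=x-L$. Since $v_i$ has weight $2i-l$,
\[
   \partial_1v_i=a_iv_i-v_{i+1} ,\qquad\text{where } a_i=x-\eta^{m+i}y .
\]
Put $w=\sum_{i=0}^la_{i+1}\cdots a_l\,v_i$. The sum for $\partial_1w$
telescopes, leaving $\partial_1w=a_0\cdots a_l\,v_0$. By triangularity,
\[
   (v_0,\dots,v_{l-1},w)\qquad\text{and}\qquad
   (\partial_1v_0,\dots,\partial_1v_{l-1},v_0)
\]
are homogeneous bases of the odd and the even component, respectively. In these
bases $\partial_1=\mathrm{diag}(1,\dots,1,a_0\cdots a_l)$, and so
$\partial_0=(x^d-y^d)\,\partial_1^{-1}$ is diagonal too. The first $l$ summands
are contractible. The last has its even generator $v_0$ in degree $-\frac ld$
and its odd generator $w$ in degree $\frac{l+2}d-1$, so it is $\hat P_{m:l}$.
\end{proof}

\begin{thm}\label{thm:main}
For every $d\ge3$, $\Pd$ is a tensor subcategory of $\HMF$, and there is a
tensor equivalence $G:\CNS\to\Pd$ with $G([l,l+2m])\simeq\hat P_{m:l}$.
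\end{thm}

\begin{proof}
For fixed $l$, the map $m\mapsto l+2m$ is a bijection from $\bZ_d$ to the
elements of $\bZ_{2d}$ of the same parity as $l$. So Lemmas \ref{lem:image} and
\ref{lem:hom} show that $\Phi$ satisfies the hypotheses of
Proposition~\ref{prop:crit}. We obtain a fully faithful tensor functor
$G:\CNS\to\HMF$ with $G([l,l+2m])\simeq\hat P_{m:l}$. Its essential image is
$\Pd$, which is therefore closed under tensor products.
\end{proof}

Applying $G$ to (S1) recovers the fusion rules of \cite{BR}, in graded form.

\begin{cor}
For $0\le k,l\le d-2$ and $m,m'\in\bZ_d$,
\[
  \hat P_{m:k}\ot\hat P_{m':l}\simeq
  \bigoplus_{\nu=|k-l|\ \mathrm{step}\ 2}^{\min(k+l,\,2d-4-k-l)}
  \hat P_{m+m'+\frac12(k+l-\nu)\,:\,\nu}\ .
\]
\end{cor}

\begin{remark}\label{rem:taft}
The operators $E$ and $g=q^rK$ make $V$ a module over the Taft algebra, and
\eqref{eq:L} comes from its coaction $x\mapsto E\ot1+g\ot x$ on $\bC[x]$. The
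potential $x^d$ is a coinvariant of this coaction. Coactions of this kind are
known from the module categories over Taft algebras in \cite{EO1}; see \cite{HP}
for a recent application to truncated polynomial rings. The passage from modules
over the quantum Borel algebra to a semisimple category is studied in
\cite{EO2}. These results are not used above.
\end{remark}

\end{document}
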